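\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\res}{\,\llcorner\,}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title{Slip bands, junction energy and the full relaxation\\ of single-slip strain-gradient plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the lower semicontinuous envelope of three-dimensional, geometrically linear strain-gradient plasticity with a hard single-slip condition and rate-independent dissipation, for any finite family of slip systems. The envelope is an explicit functional of measures. Diffuse slips on non-parallel planes cannot overlap, but slip bands can cross each other, and can cross diffuse slip, at a cost given by a new junction energy. The relaxed problem has minimisers without any added hardening, and slip bands can be unavoidable even for polynomial data.
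\end{abstract}

\section{Introduction}

Slip on one system of a metallic crystal obstructs slip on the others. Ortiz and Repetto \cite{OR} recognised that this latent hardening makes the incremental energy of crystal plasticity non-convex, and interpreted observed dislocation patterns as the resulting microstructures. When the latent hardening is infinite, only one system may be active at each point. Conti and Ortiz \cite{CO} showed that, in the absence of a length scale, this constraint disappears on relaxation. Once the line energy of dislocations is included, however, it has macroscopic consequences, as the scaling laws of \cite{CO,CZ,AD2} demonstrate.

The effective energy of the model with line energy was investigated by Anguige and Dondl \cite{AD}. By laminating within each slip plane they obtained an upper bound, valid for integrable slips with mildly regular slip patches, and they asked for the true envelope and for the existence of minimisers \cite[Remark 4.2]{AD}. With Kru\v{z}\'ik \cite{ADK}, they later proved existence for the single-plane model with $L^p$-hardening, $p>1$. The rate-independent case $p=1$ was left open: slip can then concentrate on planes, and it was not clear what the side condition should mean for measures. This is the case we treat here.

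Let $m_1,\dots,m_M\in\R^3$ be pairwise non-parallel unit normals. We are given finitely many slip systems $(b_\alpha,m_\alpha)$, where $m_\alpha$ is one of the $m_j$ and $b_\alpha\perp m_\alpha$ is a unit Burgers vector. Slips $\gamma=(\gamma_\alpha)$ produce the plastic distortion $\beta(\gamma)=\sum_\alpha\gamma_\alpha b_\alpha\otimes m_\alpha$. We write $D_\alpha$ for the distributional gradient parallel to $m_\alpha^\perp$, and put
\[
\E u=(Du)_\sym,\qquad |\gamma|=\sum_\alpha|\gamma_\alpha|,\qquad |D'\gamma|=\sum_\alpha|D_\alpha\gamma_\alpha|.
\]
The single-slip and relaxed-slip conditions are as follows.
\begin{description}
\item[(SSC)] At a.e.\ point, at most one $\gamma_\alpha$ is non-zero.
\item[(RSC)] At a.e.\ point, all systems with $\gamma_\alpha\ne0$ have the same normal.
\end{description}
Given $\sigma,\tau>0$, the energy of a specimen $\Omega$ is
\begin{equation}\label{E}
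E(u,\gamma)=\int_\Omega|\E u-\beta(\gamma)_\sym|^2\dd x+\sigma|D'\gamma|(\Omega)+\tau|\gamma|(\Omega)
\end{equation}
if $u\in W^{1,1}$, $\gamma\in L^1$ and \textbf{(SSC)} holds, and $+\infty$ otherwise. Replacing \textbf{(SSC)} by \textbf{(RSC)} gives the relaxed energy $E_\rel$ of \cite{AD}. Note that we count dislocations separately for each system, as in the laminated curl of \cite{AD}. The unrelaxed curl used there differs from ours only where the slip jumps, within a plane, from one Burgers vector to another. The two agree whenever the $D_\alpha\gamma_\alpha$ are integrable functions, as they will be in all our recovery sequences.

Informally, our result is this. In the limit the slip splits into countably many \emph{bands}, which are displacement jumps across slip planes, and a \emph{diffuse} part. Two diffuse slips on non-parallel planes cannot overlap. Every other crossing is allowed, but one of the slips involved must be interrupted, and this creates a pair of dislocations. Where bands cross, all but the strongest are interrupted. Where a band crosses diffuse slip, it is always the diffuse slip that gives way. The envelope of both $E$ and $E_\rel$ is obtained by adding the energy of these dislocations to (\ref{E}), and the crossings cost no elastic energy at all. The formula is (\ref{Ebar}) below, and the precise statements are Theorems \ref{main} and \ref{exist}. They cover free star-shaped specimens, and clamped specimens which are star-shaped or in general position. We do not treat mixed boundary conditions or finite strains.

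The lower bound rests on the dichotomy behind the exclusion lemma of \cite{CO}, adapted to three dimensions in \cite{ADK}, which we make sharp. The upper bound is the larger task. We first decompose the slip into regions bounded by dislocation loops, slit these regions along the crossings, and approximate them from inside. This step is in the spirit of the interior approximations of \cite{CTZ,Sch,AD}, but needs no regularity of the slip patches. We then have to control the elastic energy, which may be finite only through cancellations between different planes. Here we use the vanishing capacity of lines, a covering argument and Mazur's lemma.

Section \ref{s2} introduces the relaxed energy, and Section \ref{s3} contains the lower bound. The smoothing and lamination are carried out in Section \ref{s4}, and the elastic estimates in Section \ref{s5}. In Section \ref{s6} we state and prove the relaxation and existence theorems, and Section \ref{s7} gives an example. Standard facts on $BV$ are taken from \cite{AFP}, and those on $BD$ from \cite{Te}. Constants $C$ depend only on the slip systems unless indicated otherwise.

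\section{Slip bands, junction energy}\label{s2}

\subsection{Slips as measures}

A \emph{slip} on an open set $U\subset\R^3$ is a family $\gamma$ of finite signed measures such that each $D_\alpha\gamma_\alpha$ is also a finite measure. A \emph{slip plane} is an affine plane normal to some $m_j$, so the slip planes are parametrised by $M$ copies of $\R$. Disintegrate $\gamma_\alpha$ and $D_\alpha\gamma_\alpha$ with respect to $x\cdot m_\alpha$ \cite[Theorem 2.28]{AFP}. Testing with product functions shows that the slices of the latter are the derivatives of the slices of the former. Hence
\begin{equation}\label{dis}
\gamma=\int g^P\,\Hh^2\res P\dd\mu(P),\qquad
|\gamma|=\int |g^P|\,\Hh^2\res P\dd\mu(P),\qquad
|D'\gamma|=\int|Dg^P|\dd\mu(P).
\end{equation}
Here $g^P=(g^P_\alpha)\in BV(P\cap U)$, with $g^P_\alpha=0$ unless $m_\alpha\perp P$, and all norms are summed over $\alpha$. We normalise the measure on planes as
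\[
\mu=\mu^d+\sum_{P\in\B}\delta_P,
\]
with $\mu^d$ finite and non-atomic and $\B$ countable. The planes in $\B$ are the bands, and it does no harm to allow $g^P=0$ on some of them.

For $x\in P$, let $\underline g^P_\alpha(x)$ be the number closest to zero between the approximate lower and upper limits of $g^P_\alpha$ at $x$. The \emph{unbroken slip} is
\[
\theta^P(x)=\sum_\alpha|\underline g^P_\alpha(x)|,
\]
extended by zero off $P$. It is finite $\Hh^1$-a.e., and equals $|g^P|$ at points of approximate continuity. If $g^{P,\pm}$ are the traces on a line in $P$, then $\Hh^1$-a.e.\ on that line
\begin{equation}\label{cut}
|g^{P,+}|+|g^{P,-}|=|g^{P,+}-g^{P,-}|+2\theta^P .
\end{equation}
Thus $2\theta^P$ is the additional line energy needed to bring the slip down to zero along the line.

\subsection{The relaxed energy}

The side condition which survives relaxation is the following no-crossing condition.
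\begin{description}
\item[(NC)] For $\mu^d\otimes\mu^d$-a.e.\ pair of non-parallel planes $P,Q$, we have $\theta^P\theta^Q=0$ $\Hh^1$-a.e.\ on $P\cap Q$.
\end{description}
With $\Sigma=\bigcup_{P\in\B}\{\theta^P>0\}$, we define the \emph{junction measure}
\begin{equation}\label{J}
J_\gamma=2\Big(\sum_{P\in\B}\theta^P-\max_{P\in\B}\theta^P\Big)\Hh^1+2\int\theta^Q\,\Hh^1\res(Q\cap\Sigma)\dd\mu^d(Q).
\end{equation}
The first term lives on the countably many lines where bands meet. By homogeneity, neither \textbf{(NC)} nor $J_\gamma$ depends on the choice of $\mu$. Put
\[
\nu_\gamma=|D'\gamma|+J_\gamma,\qquad F(\gamma;U)=\sigma\nu_\gamma(U)+\tau|\gamma|(U).
\]
For $u\in L^1$ and a slip $\gamma$, the relaxed energy is
\begin{equation}\label{Ebar}
\overline E(u,\gamma)=
\begin{cases}
\displaystyle\int_\Omega|e|^2\dd x+F(\gamma;\Omega)&\text{if }e:=\E u-\beta(\gamma)_\sym\in L^2\text{ and \textbf{(NC)} holds},\\[1ex]
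+\infty&\text{otherwise.}
\end{cases}
\end{equation}
If $\gamma\in L^1$, then $J_\gamma=0$, and \textbf{(NC)} is equivalent to \textbf{(RSC)} by Fubini's theorem. So $\overline E=E_\rel$ on $W^{1,1}\times L^1$.

\begin{remark}
Two crossing bands with constant slips $a_1,a_2$ pay $2\sigma\min\{|a_1|,|a_2|\}$ per unit length of their junction. For diffuse slip crossing a stack of bands of spacing $d$ at an angle $\chi$, the junction energy has the effect of raising $\tau$ to $\tau+2\sigma\sin\chi/d$. The infinite latent hardening thus relaxes to a finite one, inversely proportional to the obstacle spacing.
\end{remark}

We record two elementary properties. First, multiplication by a smooth $\chi\ge0$ preserves \textbf{(NC)}, and
\begin{equation}\label{mult}
\nu_{\chi\gamma}\le\chi\nu_\gamma+|\nabla\chi||\gamma|.
\end{equation}
Second, let $S$ be the union of the jump sets of the $g^P$, $P\in\B$, and of the lines where two bands meet. A set which is $\sigma$-finite for $\Hh^1$ meets only countably many slip planes in positive length, and on such a set $|Dg^P|$ reduces to its jump part \cite[Proposition 3.92]{AFP}. Hence $\nu_\gamma$ vanishes on every $\sigma$-finite set disjoint from $S$, and
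\begin{equation}\label{dens}
\nu_\gamma\res S=\vartheta\,\Hh^1\res S,\qquad
\vartheta=\sum_{P\in\B}\big(|g^{P,+}-g^{P,-}|+2\theta^P\big)-2\max_{P\in\B}\theta^P .
\end{equation}
We call $\gamma$ \emph{line-free} if $\nu_\gamma(S)=0$. By (\ref{mult}), this property is also preserved by smooth multipliers.

\section{The lower bound}\label{s3}

\begin{proposition}\label{lower}
Let $\gamma^n\in L^1(U)$ satisfy {\rm\textbf{(RSC)}}, with $(|\gamma^n|+|D'\gamma^n|)(U)$ bounded and $\gamma^n\to\gamma$ weakly$^*$. Then $\gamma$ is a slip satisfying {\rm\textbf{(NC)}}, and $\nu_\gamma(U)\le\liminf_n|D'\gamma^n|(U)$.
\end{proposition}

\begin{proof}
Write $\gamma_j$ for the components with normal $m_j$. Along a subsequence realising the lower limit, $|D'\gamma^n_j|$ converges weakly$^*$ to a measure $\Lambda_j\ge|D'\gamma_j|$. It suffices to prove \textbf{(NC)} and $\Lambda:=\sum_j\Lambda_j\ge\nu_\gamma$. Both are local statements, so after multiplying by a cut-off we may assume that $U=\R^3$ and that all supports lie in a fixed ball.

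Choose the $x_3$-axis parallel to the intersection of two families of planes, and consider only those $j$ with $m_j\perp e_3$. In a slice $\{x_3=z\}$ the planes of family $j$ appear as \emph{$j$-lines}. Let $R$ be an open parallelogram in the slice with two sides, of length $l$, along $j$-lines. Put $X^n_j(R)=l^{-1}\int_R|\gamma^n_j(\cdot,z)|$, and let $V^n_j(R)$ be the total variation of $\gamma^n_j(\cdot,z)$ along the $j$-lines in $R$. Then $\int_ZV^n_j(R)\dd z\le|D'\gamma^n_j|(R\times Z)$ for every interval $Z$.

For $\phi\in C_c^\infty(\R^2)$, the functions $z\mapsto\int\phi\,\gamma^n_j(\cdot,z)$ are bounded in $BV(\R)$, so they converge in $L^1$, and a.e.\ along a subsequence. Using countably many $\phi$, we obtain, for a.e.\ $z$ and all $R$,
\begin{equation}\label{slice}
\liminf_nX^n_j(R)\ge\int\langle g^P\rangle_R\dd\mu(P),\qquad
\liminf_nV^n_j(R)\ge\int\operatorname{var}_R(g^P)\dd\mu(P).
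\end{equation}
Here $P$ ranges over the planes of family $j$ meeting $R$, while $\langle g^P\rangle_R$ and $\operatorname{var}_R(g^P)$ denote the mean of $|g^P|$ and the variation of $g^P$ on the segment $P\cap R$. For a.e.\ $z$ and $\mu$-a.e.\ $P$, the one-sided limits of $g^P$ on the slice are its approximate one-sided limits in $P$ \cite[Theorem 3.108]{AFP}. In particular, the lower limit of $\langle g^P\rangle_R$, as the segment shrinks to a point $x$, is at least $\theta^P(x)$.

Say that $j$ is \emph{cut} in $R$ if, on a.e.\ $j$-line through $R$, $\gamma^n_j$ vanishes on a subset of $R$ of positive length. If $R$ is bounded by $i$-lines and $j$-lines, then $i$ or $j$ is cut in $R$. Indeed, if $i$ is not, then $\gamma_i^n\ne0$ a.e.\ on a set of $i$-segments of positive measure, and $\gamma^n_j$ vanishes there by \textbf{(RSC)}. Moreover, if $j$ is cut in $R$, then
\begin{equation}\label{cost}
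V^n_j(R)\ge X^n_j(R),\qquad V^n_j(R')\ge X^n_j(R_-)+X^n_j(R_+),
\end{equation}
whenever $R'$ consists of three consecutive parallelograms $R_-,R,R_+$ in one strip of $j$-lines.

\emph{Two diffuse slips.} Tile the slice by parallelograms $R$ of diameter $h$ bounded by $i$- and $j$-lines. Let $X_i(R)=\int\langle g^P\rangle_R\dd\mu^d(P)$, and likewise for $j$. For a.e.\ $z$, the largest of all these numbers, $\ep_h$, tends to zero with $h$. This is because $\sup|g^P(\cdot,z)|$ is $\mu$-integrable and $\mu^d$ has no atoms. By (\ref{slice}) and (\ref{cost}),
\[
\liminf_n(V^n_i+V^n_j)(\R^2)\ge\sum_R\min\{X_i(R),X_j(R)\}\ge\ep_h^{-1}\sum_RX_i(R)X_j(R),
\]
where the last expression is read as zero if $\ep_h=0$. The left-hand side is finite for a.e.\ $z$, so the last sum tends to zero. By Fatou's lemma, its lower limit is at least $\iint\theta^P\theta^Q\dd\mu^d\dd\mu^d$, the integrand being evaluated at the point $P\cap Q$ of the slice. This proves \textbf{(NC)}.

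\emph{A band and diffuse slip.} Put $t=x\cdot m_i$ and $s=x\cdot m_j$, and let $P=\{t=0\}$ be a band. For an interval $I$, take $R=\{|t|<\delta,\ s\in I\}$ and $R_\pm=\{\delta<\pm t<2\delta,\ s\in I\}$. For every $\ep>0$,
\[
(\ep V^n_i+V^n_j)(R')\ge\min\{\ep X^n_i(R),\ X^n_j(R_-)+X^n_j(R_+)\}.
\]
Sum over a finite partition of an interval $I_0$, integrate over $z\in Z$, and let $n\to\infty$ and then $\delta\to0$. With $K=\{t=0,\ s\in\overline{I_0},\ z\in\overline Z\}$, this gives
\[
(\ep\Lambda_i+\Lambda_j)(K)\ge\int_Z\sum_I\min\{\ep\langle g^P\rangle_I,\ f_z(I)\}\dd z,
\]
where $f_z$ is the measure $(|g^{Q,+}|+|g^{Q,-}|)\,\mu^d$ on the planes $Q=\{s=\text{const}\}$, the traces being taken on $P\cap Q$. The sum equals the integral of $\min\{\ep\langle g^P\rangle_I/f_z(I),1\}$ with respect to $f_z$. Since $f_z$ is finite and non-atomic, this integrand tends to $1$ wherever $\theta^P>0$ as the partition is refined. Using Fatou's lemma, and then letting $\ep\to0$, we find
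\begin{equation}\label{bd}
\Lambda_j\ge\int(|g^{Q,+}|+|g^{Q,-}|)\,\Hh^1\res(Q\cap\{\theta^P>0\})\dd\mu^d(Q)
\end{equation}
on closed rectangles in $P$, and hence as measures.

\emph{Several bands.} Suppose that bands meet along the $x_3$-axis $\ell$. Let $P_j\supset\ell$ be the plane of family $j$, with $g^{P_j}$ read as zero if $P_j\notin\B$. Put $n_j=e_3\times m_j$, and divide the rectangle $R'_j=\{|x\cdot m_j|<c\rho,\ |x\cdot n_j|<2\rho\}$ into a middle part $\{|x\cdot n_j|<\rho\}$ and two ends $R_{j,\pm}$. For $c$ small, any two of the strips $\{|x\cdot m_j|<c\rho\}$ intersect within their middle parts. So all families but at most one are cut in their middle parts, and
\[
\sum_jV^n_j(R'_j)\ge\min_k\Big\{V^n_k(R'_k)+\sum_{j\ne k}\big(X^n_j(R_{j,-})+X^n_j(R_{j,+})\big)\Big\}.
\]
Integrate in $z$, and let $n\to\infty$ and then $\rho\to0$. By (\ref{slice}), (\ref{cut}) and (\ref{dens}), we get $\Lambda\ge\vartheta\,\Hh^1\res\ell=\nu_\gamma\res\ell$.

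It remains to combine the estimates. We have just shown that $\Lambda\ge\nu_\gamma$ on the union of the lines where bands meet. Off these lines the bands are disjoint. There, (\ref{bd}) and (\ref{cut}) show that $\Lambda_j$ dominates $|D'\gamma_j|$ plus the contribution of family $j$ to (\ref{J}), on every set $\{\theta^P>0\}$ with $P\in\B$ not normal to $m_j$. Elsewhere that contribution vanishes, and $\Lambda_j\ge|D'\gamma_j|$ suffices.
\end{proof}

\section{Smoothing, lamination}\label{s4}

\subsection{Slit regions in a plane}

We write $A^1$ for the points of density one of a planar set $A$, and $\partial^*A$ for its reduced boundary. Let $A\subset\R^2$ be bounded and of finite perimeter. Let $\Gamma\subset A^1$ be a Borel set of finite length contained in countably many lines, and put $\kappa=\Hh^1\res(\partial^*A\cup\Gamma)$. For $r,\eta>0$ define
\[
n_r(x)=\frac1r\int e^{-|x-y|/r}\dd\kappa(y),\qquad
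a_r(x)=\frac{|A\cap B_r(x)|}{|B_r|},\qquad
w_r=1_{\{a_r>1/2\}}\Big(1-\frac{n_r}\eta\Big)^+ .
\]

\begin{proposition}\label{planar}
For each $L\ge1$ there is an $\eta=\eta(L)\in(0,1)$ such that $w_r$ is Lipschitz and
\begin{enumerate}
\item[(a)] $w_r\le2a_r$ and $|w_r-a_r|\le C_Ln_r$;
\item[(b)] $\int|\nabla w_r|\le C_L\kappa(\R^2)$, and $\int|\nabla w_r|\to\Hh^1(\partial^*A)+2\Hh^1(\Gamma)$ as $r\to0$;
\item[(c)] if $w_r(x)>0$, then $A^1\setminus\Gamma$ covers more than half of each segment of length $r$ in $B_{Lr}(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Poincar\'e's inequality gives $\min\{a_r,1-a_r\}\le C_0n_r$. If $\eta<1/(4C_0)$, then $w_r$ vanishes near $\{a_r=1/2\}$, so it is Lipschitz, and (a) follows.

If $w_r(x)>0$, then $B'=B_{(L+2)r}(x)$ satisfies $\kappa(B')\le e^{L+2}\eta r$, and $A$ fills at least half of $B_r(x)$. For small $\eta$, the relative isoperimetric inequality therefore gives $|B'\setminus A|\le C_L\eta^2r^2$. Apply the trace inequality on the two squares adjacent to a segment as in (c). Both traces of $1_A$ equal $1$ outside a set of length $C_L\eta r$, and $\Gamma$ removes at most a further $C_L\eta r$. This proves (c) for small $\eta$.

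For (b), note that $|\nabla n_r|\le n_r/r$. By the definition of $n_r$ and Fubini's theorem,
\[
\int|\nabla w_r|\dd x=\int I_r(y)\dd\kappa(y),\qquad
I_r(y)=\int\frac{r|\nabla w_r|}{n_r}(y+r\xi)\,e^{-|\xi|}\dd\xi,
\]
and the last integrand is at most $e^{-|\xi|}/\eta$. This gives the bound.

At $\kappa$-a.e.\ $y$, the ratio $\kappa(B_\rho(y))/\rho$ is bounded, and the blow-ups of $\kappa$ converge to length measure on a line, say $\{\xi_2=0\}$. The blow-ups of $A$ converge to the half-plane $\{\xi_2>0\}$ if $y\in\partial^*A$, and to the whole plane if $y\in\Gamma$. Consequently $n_r(y+r\xi)$ and its $\xi$-gradient converge pointwise to $n(\xi_2)=\int e^{-|\xi|}\dd\xi_1$ and its gradient. The function $n$ is even, and decreases strictly from $2$ to $0$ on $[0,\infty)$. By dominated convergence, each side of the line occupied by $A$ contributes
\[
\int_{\{\xi_2>0,\ n<\eta\}}\frac{|n'(\xi_2)|}{\eta\,n(\xi_2)}\,e^{-|\xi|}\dd\xi=1
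\]
to $\lim I_r(y)$. So this limit is $1$ on $\partial^*A$ and $2$ on $\Gamma$, as required.
\end{proof}

\subsection{Smoothing a slip}

Fix a radial mollifier $\varphi_r\ge0$ supported in $B_r\subset\R^3$.

\begin{proposition}\label{smooth}
Let $\gamma$ be a compactly supported slip on $\R^3$ satisfying {\rm\textbf{(NC)}}, with $\nu_\gamma(\R^3)<\infty$, and let $L\ge1$. Put $N_r(x)=r^{-1}\int e^{-|x-y|/r}\dd\nu_\gamma(y)$. There are slips $\T_r\gamma\in C_c^\infty$ satisfying {\rm\textbf{(RSC)}} such that
\begin{gather}
|\T_r\gamma|(x)\le Cr^{-3}|\gamma|(B_{2r}(x)),\qquad |\T_r\gamma-\varphi_r*\gamma|\le C_Lr^{-1}N_r,\label{T1}\\
\limsup_{r\to0}F(\T_r\gamma;\R^3)\le F(\gamma;\R^3).\label{T2}
\end{gather}
Moreover, if $\T_r\gamma(x)\ne0$, then there is a slip plane $P$ meeting $B_r(x)$ such that every segment of length $r$ in $P\cap B_{Lr}(x)$ meets $\supp\gamma$.
\end{proposition}

\begin{proof}
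We may enlarge $L$ so that any two non-parallel slip planes meeting a ball $B_r(x)$ have a segment of length $r$ in common inside $B_{Lr}(x)$.

Consider the triples $\omega=(P,\alpha,h)$ with $h\in\R\setminus\{0\}$. Equip them with the product $\pi$ of $\mu$, counting measure and Lebesgue measure, and put $A_\omega=\{x\in P:g^P_\alpha(x)/h>1\}$. By the layer-cake and coarea formulae,
\[
|\gamma|=\int\Hh^2\res A_\omega\dd\pi,\qquad
|D'\gamma|=\int\Hh^1\res\partial^*A_\omega\dd\pi,\qquad
\theta^P=\sum_\alpha\int1_{A^1_{P,\alpha,h}}\dd h .
\]
Enumerate the bands, and for $x\in\Sigma$ let $P_x$ be the first band maximising $\theta^P(x)$. Define the slits
\[
\Gamma_\omega=\{x\in A_\omega^1\cap\Sigma:\ P\ne P_x\}.
\]
Each is contained in countably many lines, and (\ref{J}) says exactly that $J_\gamma=2\int\Hh^1\res\Gamma_\omega\dd\pi$. Furthermore, for $\pi\otimes\pi$-a.e.\ pair $\omega,\omega'$ with non-parallel planes,
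\begin{equation}\label{disj}
\Hh^1\big((A^1_\omega\setminus\Gamma_\omega)\cap(A^1_{\omega'}\setminus\Gamma_{\omega'})\big)=0 .
\end{equation}
If one of the planes is a band, the intersection is empty, since both planes would have to be $P_x$. Otherwise (\ref{disj}) follows from \textbf{(NC)}.

Let $w_{\omega,r}$ be the function associated with $(A_\omega,\Gamma_\omega)$, with $\eta=\eta(L+1)$. Its defining formula is measurable in $\omega$. Set
\[
(\T_r\gamma)_\alpha=\varphi_r*\iint\operatorname{sign}(h)\,w_{(P,\alpha,h),r}\,\Hh^2\res P\dd h\dd\mu(P).
\]
If two non-parallel systems were active at a point $x$, then for a set of pairs of positive measure both $w_{\omega,r}$ and $w_{\omega',r}$ would be positive somewhere in $B_r(x)$. By Proposition \ref{planar}(c), each slit region would cover more than half of a common segment, contradicting (\ref{disj}). Thus \textbf{(RSC)} holds. The final assertion also follows from (c).

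The first estimate in (\ref{T1}) follows from $w_r\le2a_r$. For the second, let $P$ meet $B_r(x)$, and let $x'$ be the point of $P$ nearest to $x$. By (a), Poincar\'e's inequality and the bound $n_r(y)\le e^{|y-x'|/r}n_r(x')$,
\[
\int_{P\cap B_r(x)}|w_r-1_{A_\omega}|\le\int_{P\cap B_r(x')}\big(|w_r-a_r|+|a_r-1_{A_\omega}|\big)\le C_Lr^2n_r(x').
\]
Multiplying by $Cr^{-3}$ and integrating in $\omega$ gives the estimate. In particular, $\|\T_r\gamma-\varphi_r*\gamma\|_1\le C_Lr\,\nu_\gamma(\R^3)$. Finally, by (b) and dominated convergence,
\[
|D'\T_r\gamma|(\R^3)\le\iint_P|\nabla w_{\omega,r}|\dd\Hh^2\dd\pi\to\nu_\gamma(\R^3).
\]
These two facts give (\ref{T2}).
\end{proof}

\subsection{Lamination}

A pair $v,e\in L^2(\R^3)$ \emph{represents} a compactly supported slip $\gamma$ if $\E v=\beta(\gamma)_\sym+e$. We measure elastic errors by the norm
\[
\|\gamma\|_*=\|\gamma\|_{H^{-2}}+\inf\{\|v\|_2+\|e\|_2:\ (v,e)\text{ represents }\gamma\}.
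\]
It is countably subadditive, and satisfies $\|\gamma\|_*\le C\|\gamma\|_2$. Its first term is at most $C|\gamma|(\R^3)$. If $(v,e)$ represents $\gamma$ and $\chi$ is smooth, with $\chi$ and $\nabla\chi$ bounded, then
\begin{equation}\label{rep}
(\chi v,\ \chi e+v\odot\nabla\chi)\quad\text{represents}\quad\chi\gamma,
\end{equation}
where $\odot$ is the symmetrised tensor product. In particular, representing pairs can be taken supported in any neighbourhood of $\supp\gamma$. We abbreviate $F(\gamma)=F(\gamma;\R^3)$.

The next statement is the lamination of \cite{AD}, in a form convenient for us.

\begin{proposition}\label{lam}
If $\gamma\in C_c^\infty$ satisfies {\rm\textbf{(RSC)}}, there are smooth $\gamma^n$ satisfying {\rm\textbf{(SSC)}}, with $\supp\gamma^n\subset\supp\gamma$, $\|\gamma^n-\gamma\|_*\to0$ and $F(\gamma^n)\to F(\gamma)$.
\end{proposition}

\begin{proof}
Take smooth $1$-periodic functions $p_\alpha\ge0$ with mean one and disjoint supports, and put $\gamma^n_\alpha=p_\alpha(nx\cdot m_\alpha)\gamma_\alpha$. The factor $p_\alpha$ commutes with $D_\alpha$, so $F(\gamma^n)\to F(\gamma)$. Also $\gamma^n\to\gamma$ weakly in $L^2$, hence strongly in $H^{-2}$. If $q_\alpha'=p_\alpha-1$, then $v^n=n^{-1}\sum_\alpha q_\alpha(nx\cdot m_\alpha)\gamma_\alpha b_\alpha$ satisfies $\nabla v^n=\beta(\gamma^n-\gamma)+O(1/n)$.
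\end{proof}

\section{Controlling the elastic energy}\label{s5}

We call a slip \emph{admissible} if it has compact support, satisfies \textbf{(NC)}, and has $F(\gamma)+\|\gamma\|_*<\infty$. In general $\T_r\gamma$ need not converge to $\gamma$ in $\|\cdot\|_*$. We deal in turn with two obstructions: concentration of $\nu_\gamma$ on curves, and unbounded slip.

\subsection{The displacement}

Choose coordinates so that $e_3$ is parallel to no slip plane, and write $x=(y,x_3)$. Each slip plane is then a graph over the $y$-plane. By (\ref{dis}), the projection of $|\gamma|$ onto that plane, for $\gamma$ of compact support, has a density $G\in BV(\R^2)$ with
\[
\|G\|_2\le C|DG|(\R^2)\le C|D'\gamma|(\R^3).
\]
We call $y$ \emph{$\lambda$-good} if the mean of $G^2$ over every disc centred at $y$ is at most $4\lambda^2$. Put
\[
k_r(x)=|x|^{-2}\min\{1,r^2/|x|^2\},\qquad W_r=r^{-1}k_r*|\gamma|,
\]
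and let $\mathsf M$ be the Hardy--Littlewood maximal operator.

\begin{proposition}\label{kernel}
Let $\gamma$ be a compactly supported slip. If $(v,e)$ represents $\gamma$ and has compact support, then
\begin{equation}\label{K1}
r^{-1}|v-\varphi_r*v|+\varphi_r*|\gamma|\le C(W_r+\mathsf Me).
\end{equation}
For any square $q$ of side $r$ containing a $\lambda$-good point,
\begin{equation}\label{K2}
\int_{\R^3}W_r^2\le Cr^{-1}\|G\|_2^2,\qquad\int_{q\times\R}W_r^2\le C\lambda^2r .
\end{equation}
Finally, suppose that $\E u_n=\beta(\gamma^n)_\sym+e_n$ on an open set $U$, with $\|u_n\|_1$, $\|e_n\|_2$ and $(|\gamma^n|+|D'\gamma^n|)(U)$ bounded. Then $(u_n)$ is precompact in $L^2_{\rm loc}(U)$.
\end{proposition}

\begin{proof}
Differentiating the fundamental solution of the elliptic operator $\dv\E$ gives $v=K*\E v$, where $K$ is smooth off the origin and homogeneous of degree $-2$. Taylor's formula and the symmetry of $\varphi_r$ give $|K-\varphi_r*K|\le Ck_r$. Since $k_r$ is radially decreasing with integral $Cr$, and $\varphi_r\le Cr^{-1}k_r$, we obtain (\ref{K1}).

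Next, $\|k_r(y,\cdot)\|_{L^2(\R)}\le C\tilde k_r(y)$, where $\tilde k_r(y)=|y|^{-3/2}\min\{1,r^2/|y|^2\}$ has integral $Cr^{1/2}$. By Minkowski's inequality,
\[
\|W_r(y,\cdot)\|_{L^2(\R)}\le Cr^{-1}(\tilde k_r*G)(y).
\]
Young's inequality gives the first bound in (\ref{K2}). It also gives the second for the part of $G$ within distance $4r$ of the good point. The remaining part contributes at most $C\lambda r^{1/2}$ to $\tilde k_r*G$ on $q$, as one sees by summing over dyadic annuli.

For the last assertion, apply the same representation to $\chi u_n$, where $\chi$ is a cut-off. On a compact set in the interior of $\{\chi=1\}$, the additional term $u_n\odot\nabla\chi$ contributes $O(r^2)$. So $u_n-\varphi_r*u_n$ is $O(r^{1/2})$ in $L^2$ on that set, uniformly in $n$, which gives precompactness.
\end{proof}

The bad points are controlled by a variant of the classical weak-type capacity estimate. Let
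\[
\Delta(\lambda)=\lambda\operatorname{Per}\{G>\lambda\}+|D(G-\lambda)^+|(\R^2).
\]
By the coarea formula, $\liminf_{\lambda\to\infty}\Delta(\lambda)=0$.

\begin{proposition}\label{cover}
If $\Delta(\lambda)<\infty$, the points which are not $\lambda$-good can be covered by disjoint, half-open dyadic squares $q_k$, of sides $l_k$, with $\lambda\sum_kl_k\le C\Delta(\lambda)$. Moreover, every dyadic square not contained in one of the $q_k$ contains a $\lambda$-good point.
\end{proposition}

\begin{proof}
Let $y$ be bad, so that $\|(G-\lambda)^+\|_{L^2(B_\rho(y))}\ge\lambda|B_\rho|^{1/2}$ for some $\rho$. If $\{G>\lambda\}$ fills at most half of this disc, the Sobolev--Poincar\'e inequality gives $|D(G-\lambda)^+|(B_\rho(y))\ge c\lambda\rho$. Otherwise, enlarge $\rho$ until it fills exactly half; its perimeter in the disc is then at least $c\rho$. Vitali's lemma now gives a cover by discs, and hence by dyadic squares, with the stated bound.

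Add to this cover all dyadic squares consisting only of bad points, and retain the maximal squares. An added square which is retained is covered by original squares inside it, whose sides add up to at least its own. So the bound is preserved.
\end{proof}

\subsection{Removing jumps and band junctions}

\begin{proposition}\label{linefree}
Let $\gamma$ be admissible, $U\supset\supp\gamma$ open, and $\ep>0$. There is an admissible, line-free $\tilde\gamma$, supported in $U$, with $\|\tilde\gamma-\gamma\|_*\le\ep$ and $F(\tilde\gamma)\le F(\gamma)+\ep$.
\end{proposition}

\begin{proof}
Let $(v,e)$ represent $\gamma$, and write $\nu=\nu_\gamma$ and $\nu_1=\nu\res S$. For a band $P$, put
\[
\Phi_P=2\int_{Q\nparallel P}\theta^Q\,\Hh^1\res(P\cap Q)\dd\mu(Q).
\]
This measure is finite, since $2\int_{P\cap Q}\theta^Q\dd\Hh^1\le|Dg^Q|(Q)$.

\emph{Blow-up.} The measure $\nu_1$ is rectifiable. By Besicovitch differentiation and the structure of $BV$ functions \cite[Theorems 2.22, 2.83, 3.78]{AFP}, the following hold at $\nu_1$-a.e.\ $x$.
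\begin{itemize}
\item We have $0<\vartheta(x)<\infty$, and both $\nu_1$ and $\nu$ blow up to $\vartheta(x)\Hh^1\res\ell_x$, for a line $\ell_x$ through $x$.
\item Each $\Phi_P$ blows up to a finite multiple of $\Hh^1\res\ell_x$, and $\int_{B_\rho(x)}|e|^2=o(\rho)$.
\item Each band through $x$ contains $\ell_x$, and $g^P$ has approximate limits $g^{P,\pm}(x)$ from the two half-planes bounded by $\ell_x$.
\end{itemize}
Let $\gamma^x$ be the slip carried by these half-planes, with these constant values. We claim that, at $\nu_1$-a.e.\ $x$,
\begin{equation}\label{cone}
|\gamma-\gamma^x|(B_\rho(x))=o(\rho^2).
\end{equation}
Only the planes not containing $x$ need attention. Put $a(P)=|Dg^P|(P)$, which is $\mu$-integrable, and use $|g^P_\alpha|\le ha(P)+(|g^P_\alpha|-ha(P))^+$. The first term contributes at most
\[
Ch\rho^2\int_{0<\operatorname{dist}(x,P)<\rho}a\dd\mu=o(\rho^2).
\]
The second has a projected density $G^h$ with $|DG^h|(\R^2)\to0$ as $h\to\infty$. Given $\lambda>0$, apply Proposition \ref{cover} to $G^h$, at a level in $(\lambda,2\lambda)$ where $\Delta\le3|DG^h|(\R^2)$. It follows that the set where $\inf_h\mathsf MG^h>4\lambda$ is $\Hh^1$-null. Null sets lift to null sets in each band, so (\ref{cone}) follows.

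\emph{The local modification.} Let $P_x$ be a band through $x$ maximising $\theta^P(x)$, and let $\zeta^x$ be the constant slip $\underline g^{P_x}(x)\,\Hh^2\res P_x$. By (\ref{cut}) and (\ref{dens}), the moduli of the densities of $\gamma^x-\zeta^x$ on its half-planes add up to $\vartheta(x)$.

For $\delta>0$ there is a $\phi_0\in C_c^\infty(B_1;[0,1])$ which equals $1$ on $(\ell_x-x)\cap B_{1-\delta}$ and satisfies
\[
\int|\nabla\phi_0|^2\le\delta,\qquad\int_H|\nabla\phi_0|\dd\Hh^2\le2+\delta
\]
for every half-plane $H$ bounded by $\ell_x-x$. Indeed, take the product of a cut-off along the line and a monotone logarithmic cut-off, of very small support, in the distance from the line. With $\phi=\phi_0((\cdot-x)/\rho)$, we shall replace $\gamma$ in $B=B_\rho(x)$ by
\[
\hat\gamma=\gamma-\phi(\gamma-\zeta^x).
\]
This multiplies $\theta^Q$ by $1-\phi$ for all $Q\ne P_x$, so \textbf{(NC)} is preserved. On $P_x$, we bound the maximum in (\ref{J}) from below by the term belonging to $P_x$. This gives, in $B$,
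\begin{equation}\label{new}
\nu_{\hat\gamma}\le(1-\phi)(\nu+\Phi_{P_x})+|\nabla\phi||\gamma-\zeta^x|.
\end{equation}
As $\rho\to0$, the blow-up properties and (\ref{cone}) give $\nu_1(B)=2\vartheta(x)\rho+o(\rho)$, $|\gamma-\zeta^x|(B)=O(\rho^2)$, and
\begin{equation}\label{small}
\int_B(1-\phi)\dd(\nu+\Phi_{P_x})\le C_x\delta\rho+o(\rho),\qquad
\int|\nabla\phi|\dd|\gamma-\zeta^x|\le(2+\delta)\vartheta(x)\rho+o(\rho).
\end{equation}

For the elastic error, let $v^x$ be a step function with $\E v^x=\beta(\zeta^x)_\sym$, and put $u_\rho(\xi)=(v-v^x)(x+\rho\xi)$. The elastic strain of $u_\rho$ tends to zero in $L^2(B_1)$. Its slip has bounded line energy, and converges in total variation to the translate of $\gamma^x-\zeta^x$. By the Korn--Poincar\'e inequality in $BD$ and Proposition \ref{kernel}, $u_\rho$ converges in $L^2_{\rm loc}(B_1)$ after subtraction of rigid motions. The limit is rigid on each of finitely many sectors, so it is bounded, by a constant independent of $\delta$. Hence, by (\ref{rep}), $\phi(\gamma-\zeta^x)$ is represented by a pair supported in $B$ whose squared $L^2$-norm is at most $C_x\delta\rho+o(\rho)$.

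\emph{Covering and iteration.} Given $\ep'>0$, choose $\delta$ depending on $x$. Then all the above errors are at most $\ep'\nu_1(B)$ for all small $\rho$. By the Vitali--Besicovitch theorem, finitely many disjoint balls of this kind cover all but $\ep'$ of $\nu_1$. Make the modification in each of them. The last term in (\ref{new}) does not charge $S$. Therefore, for any prescribed $\ep_1>0$, we obtain an admissible $\gamma^1$, with the same $\mu$ and no new jumps, such that
\begin{gather*}
\nu_{\gamma^1}(S)\le\ep_1,\qquad F(\gamma^1)\le F(\gamma)+\ep_1,\\
\|\gamma^1-\gamma\|_*+|\gamma^1-\gamma|(\R^3)\le\ep_1,\qquad|D'(\gamma^1-\gamma)|(\R^3)\le3\nu_\gamma(S).
\end{gather*}
Repeat this with $\ep_n=2^{-n}\ep$, keeping all supports in a fixed open set compactly contained in $U$. The resulting $\gamma^n$ converge to a slip $\tilde\gamma$ with $\|\tilde\gamma-\gamma\|_*\le\ep$. For $\mu$-a.e.\ $P$, their densities have summable increments in $BV(P)$. So their traces, and hence their unbroken slips, converge $\Hh^1$-a.e.\ on every line in $P$. It follows that \textbf{(NC)} holds for $\tilde\gamma$. Fatou's lemma in (\ref{J}) gives $F(\tilde\gamma)\le F(\gamma)+\ep$ and $\nu_{\tilde\gamma}(S)=0$.
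\end{proof}

\subsection{Isolating large slips}

\begin{proposition}\label{split}
Let $\gamma$ be admissible and line-free, $U\supset\supp\gamma$ open, and $\ep>0$. There exist $\gamma^s\in C_c^\infty(U)$ satisfying {\rm\textbf{(RSC)}}, and an admissible, line-free remainder $\gamma^R$, with $\supp\gamma^R\subset\supp\gamma\setminus\supp\gamma^s$, such that
\[
\|\gamma-\gamma^s-\gamma^R\|_*\le\ep,\qquad F(\gamma^s)+F(\gamma^R)\le F(\gamma)+\ep,\qquad|\gamma^R|(\R^3)\le\ep .
\]
\end{proposition}

\begin{proof}
Let $\delta\in(0,1)$, choose $\lambda\ge1$ with $\Delta(\lambda)\le\delta$, and take the squares of Proposition \ref{cover}. We write $aq$ for the concentric dilation of a square $q$. The parent of $q_k$ contains a good point, so $|\gamma|(7q_k\times\R)\le C\lambda l_k^2$. Hence $Y=\bigcup_k7q_k\times\R$ satisfies $|\gamma|(Y)\le C\delta$.

The set $\limsup_k3q_k$ is $\Hh^1$-null, so the cylinder over it is $\nu_\gamma$-null. We can therefore fix $K$ with
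\begin{equation}\label{tail}
\lambda^2\sum_{k>K}l_k\le\delta^2,\qquad\nu_\gamma\Big(\bigcup_{k>K}3q_k\times\R\Big)\le\delta .
\end{equation}

\emph{Cutting around the first $K$ squares.} Let $d=d(y)$ be the sum, over $k\le K$, of cut-offs supported in $3q_k$, equal to $1$ on $q_k$, and with gradients at most $C/l_k$. Then $\int|\nabla d|\dd|\gamma|\le C\delta$. Fix $\psi\in C_c^\infty((-1,1);[0,1])$ equal to $1$ near zero, and put $\phi_{s,r}=\psi((d-s)/r)$ for $s\in(\frac14,\frac34)$ and $r<\frac14$.

If $(v,e)$ represents $\gamma$ and has compact support, then $\phi_{s,r}\gamma$ is represented by
\[
\phi_{s,r}(v-\varphi_r*v),\qquad
(v-\varphi_r*v)\odot\nabla\phi_{s,r}+\phi_{s,r}\big(e-\varphi_r*e-\beta(\varphi_r*\gamma)_\sym\big).
\]
By (\ref{K1}), this pair is bounded by $C_d(W_r+\mathsf Me)1_{\{|d-s|<r\}}$. By (\ref{K2}), the integral over $s$ of its squared $L^2$-norm is bounded uniformly in $r$. Fatou's lemma shows that, for a.e.\ $s$, the pair is bounded in $L^2$ along some sequence $r\to0$. Differentiating the image of the measure $|\nabla d||\gamma|$ under $d$, we can choose such an $s$ for which also
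\[
\limsup_{r\to0}\int|\nabla\phi_{s,r}|\dd|\gamma|\le C\delta,\qquad|\{d=s\}|=0 .
\]
The pair then converges weakly to zero. By Mazur's lemma, a finite convex combination $\phi$ of the $\phi_{s,r}$ satisfies
\[
\|\phi\gamma\|_*+\int|\nabla\phi|\dd|\gamma|\le C\delta,
\]
the $H^{-2}$-term being controlled by $|\gamma|(Y)$.

Since $\phi=1$ near $\{d=s\}$, the slips
\[
\gamma'=(1-\phi)1_{\{d<s\}}\gamma,\qquad\gamma''=(1-\phi)1_{\{d>s\}}\gamma
\]
are smooth multiples of $\gamma$ with disjoint supports. By (\ref{mult}),
\begin{equation}\label{two}
\nu_{\gamma'}+\nu_{\gamma''}\le\nu_\gamma+|\nabla\phi||\gamma| .
\end{equation}
The slip $\gamma''$ is carried by $Y$, and $\gamma'$ stays a positive distance from the columns $q_k\times\R$, $k\le K$. We choose a compactly supported pair $(v',e')$ representing $\gamma'$ which also stays away from these columns.

\emph{Smoothing outside the other squares.} Let $r$ be small and dyadic, and let $H$ be the union of the $q_k$ with $k>K$ and $l_k\ge r$. Take smooth functions $\chi_1,\chi_2$ of $y$ with values in $[0,1]$, disjoint supports and gradients at most $C/r$. We require that $\chi_1=1$ on $H$, that $\chi_1=0$ at distance $\ge r$ from $H$, and that $\chi_2=1$ at distance $\ge2r$ from $H$. Define
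\[
\gamma^s=\chi_2\T_r\gamma',\qquad\gamma^R=\gamma''+\chi_1\gamma' .
\]
For small $r$ the supports are as required. The remainder is a smooth multiple of $\gamma$ carried by $Y$, so it is admissible and line-free, with mass at most $C\delta$.

Call a dyadic square of side $r$ \emph{relevant} if it is not contained in $H$ and its column comes within $3r$ of the support of $\gamma'$, $v'$ or $e'$. For small $r$, a relevant square lies in no $q_k$, and so contains a good point. Let $Z$ be the union of the columns over those relevant squares which lie within $2r$ of $H$. There are at most $Cr^{-1}\sum_{k>K}l_k$ of them. By (\ref{K2}) and (\ref{tail}), $\int_ZW_r^2\le C\delta^2$. Also $\int_Z(\mathsf Me')^2\to0$, since the measure of $Z$ in any fixed ball tends to zero. As $|\gamma'|\le|\gamma|$, (\ref{K1}) gives
\begin{equation}\label{layer}
\limsup_{r\to0}\int_Z\Big(r^{-2}|v'-\varphi_r*v'|^2+(\varphi_r*|\gamma'|)^2\Big)\le C\delta^2 .
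\end{equation}
Now decompose the error as
\begin{align*}
\gamma'-\chi_1\gamma'-\gamma^s={}&(1-\chi_1)(\gamma'-\varphi_r*\gamma')+(1-\chi_1-\chi_2)\,\varphi_r*\gamma'\\
&+\chi_2(\varphi_r*\gamma'-\T_r\gamma').
\end{align*}
For the first term, use (\ref{rep}), (\ref{layer}) and the $L^2$-convergence of the mollifications of $v'$ and $e'$. Its $H^{-2}$-norm is at most $C|\gamma|(Y)+o(1)$, so its $\|\cdot\|_*$-norm is at most $C\delta+o(1)$. The second term is at most $C\delta+o(1)$ in $L^2$, again by (\ref{layer}).

The third term lives over relevant squares, so by (\ref{T1}) it is bounded by $Cr^{-1}\min\{\lambda,N_r\}$, with $N_r$ formed from $\nu_{\gamma'}$. Since $N_r(x+r\xi)\le e^{|\xi|}N_r(x)$, its squared $L^2$-norm is at most
\begin{equation}\label{third}
Cr^{-2}\int\min\{\lambda,N_r\}N_r\dd x\le C\iint e^{-|\xi|}\min\{\lambda,e^{|\xi|}N_r(x)\}\dd\xi\dd\nu_{\gamma'}(x).
\end{equation}
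The set where $\limsup_{\rho\to0}\nu_{\gamma'}(B_\rho(x))/\rho>0$ is $\sigma$-finite for $\Hh^1$ \cite[Theorem 2.56]{AFP}. It is $\nu_{\gamma'}$-null, because $\gamma'$ is line-free. So $N_r\to0$ $\nu_{\gamma'}$-a.e., and (\ref{third}) tends to zero by dominated convergence. Altogether, $\|\gamma-\gamma^s-\gamma^R\|_*\le C\delta+o(1)$.

Finally, each column of $Z$ carries mass at most $C\lambda r^2$, for both $\gamma'$ and $\T_r\gamma'$. Hence
\[
\int|\nabla\chi_1|\dd|\gamma'|+\int|\nabla\chi_2||\T_r\gamma'|\dd x\le C\lambda\sum_{k>K}l_k\le C\delta .
\]
By (\ref{tail}) and (\ref{two}), we also have $\int\chi_1\dd\nu_{\gamma'}\le C\delta$. Thus (\ref{mult}), (\ref{T2}) and (\ref{two}) give
\[
F(\gamma^s)+F(\gamma^R)\le F(\gamma')+F(\gamma'')+C(\sigma+\tau)\delta+o(1)\le F(\gamma)+C(\sigma+\tau)\delta+o(1).
\]
It remains to choose $\delta$, and then $r$, small.
\end{proof}

\section{The relaxation theorem}\label{s6}

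Let $\Omega$ be a bounded Lipschitz domain. We call it \emph{star-shaped} if, for a suitable origin, $\overline\Omega\subset t\Omega$ for all $t>1$; this includes all convex domains. We call it \emph{transversal} if there is a compact $\Hh^1$-null set $N\subset\partial\Omega$ with the following property: near each point of $\partial\Omega\setminus N$, and for each $j$, $\Omega$ is a Lipschitz subgraph in some direction orthogonal to $m_j$. Every smooth or polyhedral Lipschitz domain is transversal for almost every orientation of the crystal. One takes for $N$ the points of tangency with slip planes, which are finite in number by Sard's theorem, or the vertices.

\begin{proposition}\label{dense}
Let $\gamma$ be admissible, $U\supset\supp\gamma$ open, and $\ep>0$. There is a slip $\tilde\gamma\in L^1$ satisfying {\rm\textbf{(SSC)}}, compactly supported in $U$ and with $D_\alpha\tilde\gamma_\alpha\in L^1$, such that
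\[
\|\tilde\gamma-\gamma\|_*\le\ep,\qquad F(\tilde\gamma)\le F(\gamma)+\ep .
\]
If $\Omega$ is transversal and $\supp\gamma\subset\overline\Omega$, we may also require $\supp\tilde\gamma\subset\overline\Omega$.
\end{proposition}

\begin{proof}
By Proposition \ref{linefree} we may assume that $\gamma$ is line-free. Shrink $U$ to a relatively compact neighbourhood of $\supp\gamma$. Apply Proposition \ref{split}, then apply it to the remainder in $U\setminus\supp\gamma^s$, and so on, with tolerances $2^{-n-1}\ep$. This produces smooth slips with pairwise disjoint supports, the sum of whose energies is at most $F(\gamma)+\ep/2$. The remainders tend to zero in mass. Hence the sum of the smooth slips converges in $L^1$, together with its tangential gradients, and lies within $\ep/2$ of $\gamma$ in $\|\cdot\|_*$. Laminating the $n$-th slip by Proposition \ref{lam}, with tolerance $2^{-n-1}\ep$, gives $\tilde\gamma$.

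For the last assertion, we check the two operations which can enlarge a support. In Proposition \ref{linefree}, the exterior cones give $\theta^P=0$ on $\partial\Omega\setminus N$. So $\zeta^x=0$ at $\nu_1$-a.e.\ boundary point, and at interior points we take the balls inside $\Omega$.

In Proposition \ref{split}, add to the initial cover in Proposition \ref{cover} finitely many dyadic squares, of total side length at most $\delta/\lambda$, covering the projection of $N$. For large $K$, the support of $\gamma'$ then avoids $N$. By compactness, there is an $L$ with the following property for small $r$: if $x\notin\Omega$ is within $2r$ of $\supp\gamma'$, then each slip plane meeting $B_r(x)$ contains a segment of length $r$ in $B_{Lr}(x)\setminus\overline\Omega$. With this $L$, Proposition \ref{smooth} gives $\T_r\gamma'=0$ outside $\Omega$. The constant $C_L$ only multiplies terms which vanish as $r\to0$, so the rest of the proof is unchanged.
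\end{proof}

We consider two boundary-value problems.
\begin{description}
\item[Free.] The domain is star-shaped, $u\in L^1(\Omega)$, and $\gamma$ is a slip on $\Omega$.
\item[Clamped.] The domain is star-shaped or transversal, and $u_0\in H^1(\R^3)$ is given. We require $u=u_0$ a.e.\ outside $\Omega$, and that $\gamma$ be a slip on $\R^3$ supported in $\overline\Omega$. The conditions on $u$ and $e$ in (\ref{E}) and (\ref{Ebar}) are imposed on a neighbourhood of $\overline\Omega$. The plastic terms are evaluated on $\overline\Omega$, so that dislocations piled up at the boundary are counted.
\end{description}
In both cases, $(u_n,\gamma^n)\to(u,\gamma)$ means that $u_n\to u$ in $L^1(\Omega)$ and $\gamma^n\to\gamma$ weakly$^*$ as measures.

\begin{theorem}\label{main}
In the free and in the clamped problem, $\overline E$ is the sequentially lower semicontinuous envelope of both $E$ and $E_\rel$. More precisely:
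\begin{enumerate}
\item[(i)] If $E_\rel(u_n,\gamma^n)+\|u_n\|_{L^1(\Omega)}$ is bounded, then a subsequence converges. In the clamped problem, the bound on $u_n$ follows from that on the energy.
\item[(ii)] If $(u_n,\gamma^n)\to(u,\gamma)$, then $\overline E(u,\gamma)\le\liminf_nE_\rel(u_n,\gamma^n)\le\liminf_nE(u_n,\gamma^n)$.
\item[(iii)] If $\overline E(u,\gamma)<\infty$, there are $(u_n,\gamma^n)\to(u,\gamma)$ with $E(u_n,\gamma^n)\to\overline E(u,\gamma)$. They can be chosen with $D_\alpha\gamma^n_\alpha\in L^1$ and with elastic strains converging strongly in $L^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The energy bounds $\E u_n$ in $L^1$. So (i) follows from the compact embedding of $BD$ in $L^1$ and, in the clamped problem, from the Korn--Poincar\'e inequality. Assertion (ii) follows from Proposition \ref{lower}, with $U=\Omega$ or $\R^3$, and from the weak lower semicontinuity of norms.

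For (iii), note that $u\in L^2_{\rm loc}$ by Proposition \ref{kernel}. By (ii) it is enough to prove the upper bound. Under the dilation $u\mapsto u(\cdot/t)$, the elastic energy and $\nu_\gamma$ scale by $t$, the mass of $\gamma$ scales by $t^2$, and \textbf{(NC)} is preserved. Diagonal arguments are legitimate, since weak$^*$ convergence is metrisable on bounded sets.

In the free problem, dilate by a factor $t>1$ to obtain $(u^t,\gamma^t)$ on $t\Omega$. Multiply by a cut-off $\chi\in C_c^\infty(t\Omega)$ equal to $1$ near $\overline\Omega$. Then $\chi\gamma^t$ is admissible. Proposition \ref{dense} provides single-slip $\gamma^n$ with $\limsup_nF(\gamma^n)\le F(\chi\gamma^t)$, and pairs $(v_n,e_n)\to0$ in $L^2$ representing $\gamma^n-\chi\gamma^t$. Put $u_n=\chi u^t+v_n$. Applying Proposition \ref{lower} on $\R^3\setminus\overline\Omega$ and subtracting, we get
\[
\limsup_nF(\gamma^n;\Omega)\le F(\gamma^t;\overline\Omega)\le t^2F(\gamma;\Omega).
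\]
The elastic strains converge in $L^2(\Omega)$, and we let $t\to1$.

In the clamped problem, $\gamma$ is admissible, being represented by $(u-u_0,\,e-\E u_0)$. If $\Omega$ is star-shaped, dilating $u-u_0$ by $t<1$ reduces us to the case $\supp\gamma\subset\Omega$. So, for either kind of domain, Proposition \ref{dense} gives $\gamma^n$ supported in $\overline\Omega$, and pairs $(v_n,e_n)\to0$ representing $\gamma^n-\gamma$. Let $B\supset\overline\Omega$ be a ball. Since $\E v_n=e_n$ outside $\overline\Omega$, Korn's inequality gives $v_n\to0$ in $H^1(B\setminus\overline\Omega)$. Extend these restrictions to functions $\tilde v_n\to0$ in $H^1(B)$. Then $u_n=u+v_n-\tilde v_n$ satisfies the boundary condition, and its elastic strain converges to $e$.

It remains to see that $u_n\in W^{1,1}$. The field $A=Du_n-\beta(\gamma^n)$ has $A_\sym\in L^2$ and $\operatorname{curl}A\in L^1$. By Nye's identity, $DA$ is a linear combination of $DA_\sym$ and $\operatorname{curl}A$. So $DA\in W^{-1,q}_{\rm loc}$ for $1<q<3/2$, and elliptic regularity gives $A\in L^q_{\rm loc}$ on a neighbourhood of $\overline\Omega$.
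\end{proof}

\begin{theorem}\label{exist}
Let $\mathcal L:L^1(\Omega;\R^3)\to\R$ be continuous and bounded below. In the free problem, suppose also that $\mathcal L(u)\ge c\int_D|u|-C$ for some $c>0$ and some non-empty open set $D\subset\Omega$. Then $\overline E+\mathcal L$ has a minimiser, and
\[
\min(\overline E+\mathcal L)=\inf(E+\mathcal L)=\inf(E_\rel+\mathcal L).
\]
Every minimising sequence for $E+\mathcal L$ has a subsequence converging to a minimiser, and every minimiser arises in this way.
\end{theorem}

\begin{proof}
By the Korn--Poincar\'e inequality, minimising sequences for $E+\mathcal L$ are bounded in $L^1$. By Theorem \ref{main}(i) and (ii), they have limit points, at which $\overline E+\mathcal L\le\inf(E+\mathcal L)$. By (iii), the reverse inequality holds at every pair, and recovery sequences of minimisers are minimising sequences. Finally, $\overline E\le E_\rel\le E$.
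\end{proof}

\begin{remark}
Since the elastic strains converge strongly in (iii), both theorems remain true with $|e|^2$ replaced by any positive definite quadratic form. Anisotropic crystals therefore have the same junction energy.
\end{remark}

\section{Slip bands for smooth data}\label{s7}

We finish by showing that the passage to measures cannot be avoided. Let $\Omega$ be the unit ball, with free boundary, and let $(b_1,m_1)$ be one of the slip systems. Put
\[
w=(1-|x|^2)^2b_1,\qquad\mathsf s=\E w,\qquad\ell(u)=-\int_\Omega u\cdot\dv\mathsf s\dd x,\qquad\mathcal L(u)=(\ell(u)-c)^2 .
\]
This describes loading by a spring through a polynomial force distribution.

\begin{proposition}
If $\sigma/\tau$ is large enough, and then $c$ is large enough, $\overline E+\mathcal L$ has minimisers, and each of them has non-zero slip carried by finitely many planes. Neither $E+\mathcal L$ nor $E_\rel+\mathcal L$ attains its infimum.
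\end{proposition}

\begin{proof}
Since $\mathsf s$ vanishes on $\partial\Omega$, every pair of finite energy satisfies
\[
\ell(u)=\int\mathsf s:e\dd x+\sum_\alpha\int b_\alpha\cdot\mathsf s\,m_\alpha\dd\gamma_\alpha .
\]
The mean of $b_\alpha\cdot\mathsf s\,m_\alpha$ over the disc $\Omega\cap\{x\cdot m_\alpha=t\}$ is $-(b_1\cdot b_\alpha)\,t(1-t^2)$. Its modulus is at most $k=2/(3\sqrt3)$, with equality only if $t=\pm1/\sqrt3$. Poincar\'e's inequality on the discs bounds the deviation from the mean by a term $C_*|D'\gamma|(\Omega)$. So, if $\sigma k\ge C_*\tau$,
\[
\ell(u)\le\|\mathsf s\|_2X+kY/\tau,\qquad X=\|e\|_2,\quad Y=F(\gamma;\Omega).
\]
Equality requires each $\gamma_\alpha$ to be carried by the planes $x\cdot m_\alpha=\pm1/\sqrt3$. Conversely, all $X,Y\ge0$ are realised with equality by the displacements $aw+a'b_11_{\{x\cdot m_1>-1/\sqrt3\}}$, $a,a'\ge0$, with the corresponding band.

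Now $\overline E+\mathcal L$ is bounded below by
\[
X^2+Y+\big((c-\|\mathsf s\|_2X-kY/\tau)^+\big)^2 .
\]
For $c>\tau(1+\|\mathsf s\|_2^2)/(2k)$, this function has a unique minimum on $[0,\infty)^2$, at which $Y>0$ and the bracket equals $\tau/(2k)>0$. Hence the minimum is attained by one of the displacements above, and every minimiser has $\gamma\ne0$ and gives equality. By Theorem \ref{main}, the three functionals have the same infimum. A minimiser of $E+\mathcal L$ or $E_\rel+\mathcal L$ would therefore be a minimiser of $\overline E+\mathcal L$ with integrable slip, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{AD} K.~Anguige and P.~W.~Dondl, Relaxation of the single-slip condition in strain-gradient plasticity, \emph{Proc. R. Soc. A} 470 (2014); arXiv:1402.0114.

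\bibitem{AD2} K.~Anguige and P.~W.~Dondl, Optimal energy scaling for a shear experiment in single-crystal plasticity with cross-hardening, \emph{Z. Angew. Math. Phys.} 65 (2014); arXiv:1304.7377.

\bibitem{ADK} K.~Anguige, P.~Dondl and M.~Kru\v{z}\'ik, On the existence of minimisers for strain-gradient single-crystal plasticity, \emph{Z. Angew. Math. Mech.} 98 (2018); arXiv:1701.01033.

\bibitem{CTZ} G.-Q.~Chen, M.~Torres and W.~P.~Ziemer, Gauss--Green theorem for weakly differentiable vector fields, sets of finite perimeter, and balance laws, \emph{Comm. Pure Appl. Math.} 62 (2009), 242--304.

\bibitem{CO} S.~Conti and M.~Ortiz, Dislocation microstructures and the effective behavior of single crystals, \emph{Arch. Ration. Mech. Anal.} 176 (2005), 103--147.

\bibitem{CZ} S.~Conti and B.~Zwicknagl, Low volume-fraction microstructures in martensites and crystal plasticity, \emph{Math. Models Methods Appl. Sci.} 26 (2016); arXiv:1507.04521.

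\bibitem{OR} M.~Ortiz and E.~A.~Repetto, Nonconvex energy minimization and dislocation structures in ductile single crystals, \emph{J. Mech. Phys. Solids} 47 (1999), 397--462.

\bibitem{Sch} T.~Schmidt, Strict interior approximation of sets of finite perimeter and functions of bounded variation, \emph{Proc. Amer. Math. Soc.} 143 (2015), 2069--2084.

\bibitem{Te} R.~Temam, \emph{Mathematical Problems in Plasticity}, Gauthier-Villars, 1985.

\end{thebibliography}

\end{document}
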